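\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\iunit}{\mathbf{i}}
\newcommand{\triang}{\mathcal{T}}
\newcommand{\qtorus}{\mathbb{T}}
\newcommand{\qglue}{\widehat{\mathcal{G}}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\quads}{\mathsf{Q}}
\newcommand{\qz}{\hat{z}}
\newcommand{\qm}{\hat{m}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\DeclareMathOperator{\qtr}{\widehat{tr}}
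\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{The quantum gluing module detects normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finiteness properties of the quantum gluing module of an ideal
triangulation, the target of the 3-dimensional quantum trace map. At generic $q$ it is
always nonzero and of finite rank over the Laurent polynomials in a system of peripheral
curves. It is finitely generated over them if and only if the curves are not the boundary
slopes of a spun-normal surface. Consequently, for a geometric triangulation it detects the
boundary slope of every essential surface other than a fiber or a semi-fiber, which the
character variety does not. For link complements, finite generation over Laurent
polynomials in $q$ detects closed normal surfaces as well. As an application, the geometric
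triangulations of one hyperbolic manifold can have infinitely many non-isomorphic quantum
gluing modules.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
\label{sec.intro}

\subsection{The target of the quantum trace map}

Garoufalidis--Yu~\cite{GY} and, independently, Panitch--Park~\cite{PP} constructed a
quantum trace map
\[
\qtr:\mathcal{S}(M)\longrightarrow\qglue(\triang)
\]
from the Kauffman bracket skein module of a 3-manifold $M$ to a module built from an ideal
triangulation $\triang$ of $M$. See \cite{BJ,CK} for related constructions and comparisons.
The quantum gluing module $\qglue(\triang)$ goes back to Dimofte~\cite{Dim}. It has an
explicit presentation, but little is known about its structure. The question of the
finiteness of its rank is raised in~\cite[Sec.~1.2]{GY2}, and its dependence on $\triang$
is left open in~\cite[Sec.~1.4]{GY}. A more basic question is which topology it records.

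For the classical limits of the two sides there is a well-known partial answer: a failure of
finiteness produces a surface. Ideal points of the character variety give essential
surfaces~\cite{CS}, and the slopes of the Newton polygon of the $A$-polynomial are boundary
slopes~\cite{CCGLS}. Ideal points of the gluing equations variety give spun-normal
surfaces~\cite{Til2}. In the other direction, surfaces need not produce ideal points.
Chesebro--Tillmann~\cite{CT} found hyperbolic knots with strict boundary slopes that are not
strongly detected, and a spun-normal surface comes from an ideal point only under extra
hypotheses~\cite{Kab,DG}.

Quantization is expected to repair this defect. Detcherry--Kalfagianni--Sikora~\cite{DKS}
conjecture that the skein module of a closed manifold is finitely generated over Laurent
polynomials in $q$ exactly when the manifold contains no essential surface. For manifolds
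with boundary, finite generation over peripheral subalgebras at generic $q$ was considered
by Detcherry~\cite{Det}. Finiteness of the rank is now known~\cite{BD,Bel}.

Our aim is to show that on the target side of the quantum trace map the repair is complete.
Each of the two failures of finite generation is \emph{equivalent} to the presence of a
normal surface of the corresponding kind.

\subsection{Preliminaries}
\label{sub.prelim}

Throughout, $M$ is a compact, connected, oriented 3-manifold whose boundary consists of
$k\ge1$ tori, and $\triang$ is an ideal triangulation of $M$ with $N$ tetrahedra. Unless
stated, we assume neither hyperbolicity of $M$ nor efficiency of $\triang$. Put
\[
R=\BC[q^{\pm1/2}],\qquad K=\BC(q^{1/2}),
\]
and write a subscript $K$ for extension of scalars from $R$ to $K$.

We follow the conventions of~\cite{GY}. The quantum torus $\qtorus$ has three invertible
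generators for each tetrahedron, one for each pair of opposite edges, with
\[
\qz\qz'=q\qz'\qz,\qquad \qz'\qz''=q\qz''\qz',\qquad \qz''\qz=q\qz\qz'',\qquad
\qz\qz'\qz''=\iunit q^{3/2}.
\]
Generators of different tetrahedra commute. For an edge $e$, let $\qz^{\ve}$ be the
Weyl-ordered product of the generators around $e$. Then
\begin{equation}
\label{eq.Gdef}
\qglue(\triang)=\qtorus\Big/\Big(\sum_e(\qz^{\ve}+q^2)\,\qtorus
+\sum_{j=1}^N\qtorus\,(\qz_j^{-2}+(\qz''_j)^2-1)\Big).
\end{equation}

The holonomy of a closed curve $\delta$ on $\partial M$ is a monomial $\qm_\delta\in\qtorus$
that commutes with every $\qz^{\ve}$. It therefore acts invertibly on $\qglue(\triang)$ from
the left. Up to a unit of $R$, this action depends only on the homology class of $\delta$.
Fix a system of slopes $\gamma=(\gamma_1,\dots,\gamma_k)$, one on each boundary torus. Then
$\qglue(\triang)$ is a module over the commutative ring
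\[
B=B_\gamma=R[\qm_{\gamma_1}^{\pm1},\dots,\qm_{\gamma_k}^{\pm1}].
\]
Let $d_\gamma(\triang)$ be the number of solutions of the classical Lagrangian equations,
in square root shape parameters, for generic compatible values of the holonomies around the
edges and along the $\gamma_i$. It is positive by Lemma~\ref{lem.dominant}.

We call $\gamma$ \emph{normal} for $\triang$ if $\triang$ contains a non-compact spun-normal
surface whose boundary on the $i$-th torus is empty or has slope $\gamma_i$, for every $i$.
By a \emph{closed normal surface} we mean a compact one with at least one quadrilateral.

\subsection{Our results}
\label{sub.results}

We begin with the rank.

\begin{theorem}
\label{thm.rank}
For every $\triang$ and $\gamma$,
\[
1\le d_\gamma(\triang)\le\dim_{\Frac B}\big(\qglue(\triang)\otimes_B\Frac B\big)<\infty .
\]
\end{theorem}

So the generic quantum gluing module never vanishes, even when the gluing equations have no
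solution. Our main result says when finite rank improves to finite generation.

\begin{theorem}
\label{thm.slopes}
$\qglue(\triang)_K$ is finitely generated over $B_K$ if and only if $\gamma$ is not normal
for $\triang$.
\end{theorem}

There is no condition on the surface. It may be compressible or one-sided, it may miss most
tetrahedra, and it may be compatible with closed normal surfaces.

Walsh~\cite[Thm.~1.6]{Wal} proved the following. Suppose that $M$ is hyperbolic and that all
edges of $\triang$ are essential and have valence at least $3$. Then every two-sided,
incompressible and $\partial$-incompressible surface that is not a fiber or a semi-fiber can
be isotoped into spun-normal form. Geometric triangulations satisfy these hypotheses. Hence
Theorem~\ref{thm.slopes} gives a converse to the boundary slope theorem of~\cite{CCGLS} for
quantum gluing modules.

\begin{corollary}
\label{cor.boundary}
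Let $M$ be a one-cusped hyperbolic manifold, and let all edges of $\triang$ be essential and
of valence at least $3$. If $\gamma$ is the boundary slope of a connected two-sided essential
surface that is not a fiber or a semi-fiber, then $\qglue(\triang)_K$ is not finitely
generated over $K[\qm_\gamma^{\pm1}]$.
\end{corollary}

For example, this applies to the slope $4(n+4)$ of the $(3,5,2n+1,2)$ pretzel knot, $n>1$,
which the character variety does not strongly detect~\cite[Thm.~3]{CT}.

Closed surfaces play no role in Theorem~\ref{thm.slopes}. They appear when polynomials in
$q$ are not inverted. The next result is the analogue for $\qglue(\triang)$ of the conjecture
of~\cite{DKS}.

\begin{theorem}
\label{thm.integral}
Assume that $H_1(\partial M;\BZ/2)\to H_1(M;\BZ/2)$ is onto, as it is for link complements
in $S^3$. Then $\qglue(\triang)$ is finitely generated over $B$ if and only if $\triang$
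contains no closed normal surface and $\gamma$ is not normal for $\triang$. In that case its
rank over $B$ is $d_\gamma(\triang)$.
\end{theorem}

The same criterion holds over the universal coefficient ring $\BZ[\iunit][q^{\pm1/2}]$
of~\cite{GY}; see Remark~\ref{rem.univ}.

We turn to Pachner moves. It is observed in~\cite{GY} that the module can change when the
gluing equations variety loses components. It changes even between geometric triangulations.
Here an isomorphism of quantum gluing modules is required to commute, up to units, with the
action of all $\qm_\delta$.

\begin{theorem}
\label{thm.pachner}
\begin{enumerate}
\item[(a)] The two-tetrahedron triangulation of the $4_1$ knot complement and a geometric
triangulation obtained from it by one 2--3 move have non-isomorphic quantum gluing modules
over $R$.
\item[(b)] Every orientable cusped hyperbolic 3-manifold has a finite cover whose geometric
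triangulations give infinitely many isomorphism classes of modules $\qglue(\triang)_K$.
\end{enumerate}
\end{theorem}

The proofs rest on one observation. A normal surface gives a relation that expresses
$(1-q^n\qz^y)$ times a monomial in terms of smaller monomials. Here $y$ counts the
quadrilaterals of the surface, and $n$ depends linearly on the monomial. For a closed surface
the factor is a scalar. Classically it can vanish for all $n$, which lets solutions of the
gluing equations escape to infinity. At generic $q$ it vanishes for at most one $n$. This
makes the module locally finitely generated over the algebra of edge monomials, so that
Nakayama's lemma carries information from generic edge holonomies to the actual ones. For
generic edge holonomies, every extremal surface is detected.

Several ingredients have antecedents. Reading finite generation from a tropical fan is an
idea of Bieri--Groves~\cite{BG}, developed for quantum tori by Brookes--Groves~\cite{BrG}.
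The factors $1-q^n\qz^y$ are explicit instances of the Bernstein polynomials of
Sabbah~\cite{Sab}, whose theory of $q$-holonomic modules gives another route to the
finiteness in Theorem~\ref{thm.rank}. Lemma~\ref{lem.dominant} adapts the positivity argument
of Neumann--Zagier~\cite{NZ} and Choi~\cite{Choi} to partly degenerate shapes. Links between
slopes and the asymptotics or poles of particular functionals on $\qglue(\triang)$ are
discussed in~\cite[App.~D]{DGG} and~\cite[App.~D]{padic}.

\subsection{Further directions}

Our theorems concern the target of the quantum trace map. They do not prove the conjecture
of~\cite{DKS}, and they do not show that the skein module itself detects all boundary slopes.
Proposition~\ref{prop.detect} attaches a nonzero quotient of $\qglue(\triang)_K$ to each
extremal spun-normal surface. To pass to the skein module one would want to know that, for an
essential surface, such a quotient is nonzero on the image of $\qtr$. We do not know how to
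prove this.

\section{Triangulations}
\label{sec.triang}

\subsection{The Neumann--Zagier lattice}

Let $\quads$ be the set of the $3N$ pairs of opposite edges of the tetrahedra. We identify it
with the set of quadrilateral types, a quadrilateral being disjoint from its pair of edges.
The three types in the $j$-th tetrahedron are cyclically ordered $a\mapsto a'\mapsto a''$, and
we put $\tau_j=a+a'+a''\in\BZ^\quads$. Let $\omega$ be the skew form on $\BZ^\quads$ with
$\omega(a,a')=1$ for all $a$, and with different tetrahedra orthogonal. It descends to a
unimodular form on
\[
\Lambda=\BZ^\quads/\langle\tau_1,\dots,\tau_N\rangle\cong\BZ^{2N}.
\]
We use the same letter for a vector in $\BR^\quads$ and for its class in $\Lambda_\BR$.

An edge $e$ defines $\ve\in\BZ^\quads$, the sum of the labels around $e$. An oriented normal
curve $\delta$ in the cusp triangulation defines $\vm_\delta\in\BZ^\quads$, the signed sum of
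the labels of the corners that it cuts off. We use the following facts from~\cite{NZ,Neu}.
\begin{itemize}
\item The edge vectors span an isotropic sublattice $\calE\subset\Lambda$ of rank $N-k$.
\item The map $\delta\mapsto\vm_\delta$ induces an isomorphism
$H_1(\partial M;\BQ)\to\calE_\BQ^\perp/\calE_\BQ$. Under it, $\omega$ is twice the
intersection form, up to sign.
\end{itemize}
Fix normal representatives of the slopes $\gamma_i$. It follows that
\[
W=\calE\oplus\BZ\vm_{\gamma_1}\oplus\dots\oplus\BZ\vm_{\gamma_k}\subset\Lambda
\]
has rank $N$, and that $W_\BR^\perp=W_\BR$.

\subsection{Spun-normal surfaces}
\label{sub.spun}

A vector $x\in\BR_{\ge0}^\quads$ is \emph{admissible} if it has at most one nonzero entry in
each tetrahedron. The $Q$-matching equations say that $\omega(\ve,x)=0$ for all edges. A
solution has a boundary class $\partial x\in H_1(\partial M;\BR)$, defined by
$2x\equiv\vm_{\partial x}$ modulo $\calE_\BR$.

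Integral admissible solutions are the quadrilateral coordinates of spun-normal surfaces. On
each torus, $\partial x$ is up to sign the class of the coherently oriented boundary curves
of the surface. In particular, the surface is compact if and only if $\partial x=0$.
See~\cite{Til1} and~\cite[Sec.~2]{DG}.

A \emph{$\gamma$-solution} is a nonzero admissible vector whose class lies in $W_\BR$. It is
\emph{closed} if its class lies in $\calE_\BR$. The non-negative vectors with class in
$W_\BR$ and support in a given admissible set form a rational polyhedral cone. Hence:
\begin{itemize}
\item $\triang$ contains a closed normal surface if and only if there is a closed
$\gamma$-solution;
\item $\gamma$ is normal if and only if there is a non-closed $\gamma$-solution.
\end{itemize}

There are finitely many extremal rays of these cones. On each we choose a vector $y$ that has
even integer entries and whose class lies in $W$. We call these vectors the \emph{extremal
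solutions}. Every $\gamma$-solution $x$ is a positive combination of extremal solutions
supported in $\supp x$. If $x$ is not closed, then one of them is not closed. If $y$ is
extremal, then
\begin{equation}
\label{eq.extremal}
\{u\in\BC^\quads:\ \supp u\subset\supp y,\ u\in W_\BC\}=\BC y .
\end{equation}
Indeed, the left side is defined over $\BR$. For a real vector $u$ in it and small $t$, both
$y+tu$ and $y-tu$ lie in the cone.

\section{Classical case}
\label{sec.classical}

\subsection{Degenerate shapes}

Let $\mathbb{G}$ be the set of $z\in(\BC^\times)^\quads$ with $z^{\tau_j}=\iunit$ for all
$j$. The monomials $z^u$ with class in $W$ span the coordinate ring of a variety
$Y\cong(\BC^\times)^N$. Let $f:\mathbb{G}\to Y$ be the resulting map. It records the
holonomies around the edges and along the $\gamma_i$.

Let $V\subset\mathbb{G}$ be defined by the Lagrangian equations $z_a^2+z_{a'}^{-2}=1$. The
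three equations of one tetrahedron are equivalent, and they define a conic with finitely many
points removed. So $V$ is smooth and irreducible of dimension $N$.

Let $y$ be an extremal solution. Call a tetrahedron \emph{degenerate} if it contains a type
$a\in\supp y$. Define $V_y\subset\mathbb{G}$ by replacing the Lagrangian equation of each
degenerate tetrahedron with $z_a^2=1$. Then $V_y$ is smooth of dimension $N$, and its
components correspond to the choices of signs $z_a=\pm1$ for $a\in\supp y$. We also put
$V_0=V$.

\begin{lemma}
\label{lem.dominant}
The map $f:V\to Y$ is dominant. If $y$ is extremal, then the image under $f$ of each component
of $V_y$ has dimension $N-1$.
\end{lemma}

\begin{proof}
Let $y$ be extremal or zero. Each component of $V_y$ contains a point at which
$\operatorname{Im}z_a^2>0$ in all non-degenerate tetrahedra. We compute the kernel of $df$ at
such a point.

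Identify tangent vectors of $\mathbb{G}$ with elements $u=\sum_ju_j\in\Lambda_\BC$ by
$d\log z_a=\omega(a,u)$. Suppose that $u$ is tangent to $V_y$. In a degenerate tetrahedron we
have $u_j\in\BC a$ with $a\in\supp y$, so $\omega(u_j,\bar u_j)=0$. In a non-degenerate
tetrahedron, differentiating the Lagrangian equation gives
\[
u_j=c_j(a+Z_j''a'),\qquad Z''_j=1-z_a^{-2},\qquad
\omega(u_j,\bar u_j)=-2\iunit\,|c_j|^2\operatorname{Im}Z_j'',
\]
and $\operatorname{Im}Z''_j>0$.

If $df(u)=0$, then $u\in W_\BC^\perp=W_\BC$. This space is isotropic and closed under
conjugation, so $\omega(u,\bar u)=0$. Hence all $c_j$ vanish. For $y=0$ this gives $u=0$. For
extremal $y$ it gives $u\in\BC y$, by~\eqref{eq.extremal}. Conversely, $y$ is tangent to
$V_y$ and lies in the kernel at every point. So the generic rank of $df$ is $N$ in the first
case and $N-1$ in the second.
\end{proof}

The number $d=d_\gamma(\triang)$ of the introduction is the degree of $f:V\to Y$.

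\subsection{Solutions that escape to infinity}

This subsection is needed only for Theorem~\ref{thm.integral}. Let $Y_\infty\subset Y$ be the
set of limits of sequences $f(z_n)$, where $z_n\in V$ leaves every compact subset of $V$. It
is closed in the analytic topology. Let $Y_0\subset Y$ be the locus of the edge equations
$z^{\ve}=-1$.

\begin{lemma}
\label{lem.proper}
If the fiber of $f:V\to Y$ over $p$ is a finite scheme of length at least $d$, then
$p\notin Y_\infty$.
\end{lemma}

\begin{proof}
The varieties $V$ and $Y$ are smooth of the same dimension. So the points of the fiber have
disjoint relatively compact neighborhoods $U_i$ that map properly onto a common neighborhood
$U$ of $p$, with degrees equal to the local lengths.

A generic point of $U$ has exactly $d$ preimages, and at least $d$ of them lie in
$\bigcup U_i$. Hence all of them do. Preimages of generic points are dense in $V$, so
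$f^{-1}(U)$ lies in the compact closure of $\bigcup U_i$.
\end{proof}

\begin{lemma}
\label{lem.escape}
Assume that $H_1(\partial M;\BZ/2)\to H_1(M;\BZ/2)$ is onto. If there is a closed extremal
solution $y$, then $Y_0\subset Y_\infty$.
\end{lemma}

\begin{proof}
We first show that $f(V_y)\subset Y_\infty$. Given $z\in V_y$ and small $t>0$, define
$z(t)\in V$ as follows. Keep the non-degenerate tetrahedra unchanged, and for $a\in\supp y$ put
\[
z_{a'}(t)=t^{-y_a}z_{a'},\qquad z_a(t)=z_a\sqrt{1-z_{a'}(t)^{-2}} .
\]
As $t\to0$, the point $z(t)$ leaves every compact set, and
$z(t)^u=t^{\omega(u,y)}z^u(1+o(1))$ for all $u$. Since $\omega(W,y)=0$, we get
$f(z(t))\to f(z)$. It remains to show that $Y_0$ lies in the closure of $f(V_y)$.

Let $x$ be the primitive integral vector on the ray of $y$. Let $F$ be a compact normal
surface with quadrilateral coordinates $x$. Suppose that it has $n_3$ triangles and $n_4$
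quadrilaterals, and that it meets each edge $e$ in $w_e$ points. Then
\[
\chi(F)=\sum_ew_e-\tfrac12n_3-n_4 .
\]
The labels of the edges met by a triangle in the $j$-th tetrahedron add up to $\tau_j$. Those
met by a quadrilateral of type $a$ add up to $2\tau_j-2a$. Therefore
\[
\prod_e(z^{\ve})^{w_e}=\iunit^{\,n_3+2n_4}z^{-2x}\qquad\text{on }\mathbb{G}.
\]
So $2x\in\calE$, and $z^{2x}=(-1)^{\chi(F)}$ on $Y_0$. By the homological assumption, every
component of $F$ separates $M$ and is thus orientable. Hence $z^{2x}=1$ on $Y_0$.

The vector $x$ is primitive in $\Lambda$, so $W\cap\BQ x$ is generated by $rx$ with
$r\in\{1,2\}$. The level sets of $z^{rx}$ in $Y$ are irreducible hypersurfaces. The function
$z^{rx}$ is constant on each component of $V_y$. By Lemma~\ref{lem.dominant}, the component
maps densely to the corresponding level set.

If $r=2$, then $z^{rx}=1$ on both $V_y$ and $Y_0$. If $r=1$, then $z^x=\pm1$ on $Y_0$, and
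both values occur on $V_y$ because some entry of $x$ is odd. In either case $Y_0$ lies in the
closure of $f(V_y)$.
\end{proof}

\section{Quantum gluing modules}
\label{sec.qglue}

\subsection{The algebra of edge monomials}

The Weyl-ordered monomials $\qz^u\in\qtorus$, for $u\in\BZ^\quads$, satisfy
\[
\qz^u\qz^v=q^{\omega(u,v)/2}\qz^{u+v}=q^{\omega(u,v)}\qz^v\qz^u,\qquad
\qz^{\tau_j}=\iunit q .
\]
In this notation $\qm_\delta=\qz^{\vm_\delta}$. Put
\[
L_a=\qz_a^2+\qz_{a'}^{-2}-1 .
\]
Since $\qz_{a'}^2\qz_a^2=-\qz_{a''}^{-2}$, we have $\qz_{a'}^2L_a=-L_{a'}$. So the three
operators $L_a$ of one tetrahedron generate the same left ideal. It is the one
in~\eqref{eq.Gdef}. Define the left $\qtorus$-module
\[
\calM=\qtorus\Big/\sum_{a\in\quads}\qtorus L_a .
\]

Let $A\subset\qtorus$ be the span of the monomials with class in $W$. Since $W$ is isotropic,
$A$ is a commutative Laurent polynomial ring in $N$ variables over $R$. At $q^{1/2}=1$, the
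ring $A$ specializes to $\BC[Y]$ and the module $\calM$ specializes to $\BC[V]$.

\begin{lemma}
\label{lem.edge}
There is a surjective homomorphism of $R$-algebras $\epsilon:A\to B$ that fixes the
$\qm_{\gamma_i}$ and has kernel generated by the elements $\qz^{\ve}+q^2$. Consequently
$\qglue(\triang)=B\otimes_A\calM$.
\end{lemma}

\begin{proof}
We must check that $\qz^{\ve}\mapsto-q^2$ respects the linear relations among the edge
vectors. Suppose that $\sum_ew_e\ve=\sum_js_j\tau_j$ with integer coefficients. Then
$\prod_e(\qz^{\ve})^{w_e}=(\iunit q)^{\sum s_j}$. So it suffices to show that
$\sum s_j=2\sum w_e$.

Number the vertices of the $j$-th tetrahedron $0,\dots,3$. The relation says that
\[
w_{01}+w_{23}=w_{02}+w_{13}=w_{03}+w_{12}=s_j .
\]
Hence there are numbers $\alpha_0,\dots,\alpha_3$ such that $w_{il}=\alpha_i+\alpha_l$, and
their sum is $s_j$. Each $\alpha_i$ can be computed from any face containing the vertex $i$,
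so it depends only on the cusp.

Thus $\sum s_j$ is the sum of $\alpha$ over the triangles of the cusp triangulations, and
$\sum w_e$ is the sum of $\alpha$ over their vertices. A triangulated torus has twice as many
triangles as vertices.
\end{proof}

\subsection{Reduction of monomials}

The next lemma is the source of all our finiteness statements.

\begin{lemma}
\label{lem.reduce}
Let $C$ be a commutative $A$-algebra. Suppose that for every extremal solution $y$, the
element $1-q^{-n}\qz^y$ is a unit of $C$ for all sufficiently large integers $n$. Then
$C\otimes_A\calM$ is a finitely generated $C$-module.
\end{lemma}

\begin{proof}
Write $[v]$ for the image of $\qz^v$ in $C\otimes_A\calM$. Up to a unit of $C$, it depends
only on the class of $v$ in $\Lambda/W$. Choose an inner product on $\Lambda_\BR/W_\BR$, and
let $|v|$ be the norm of the image of $v$. Only finitely many classes in $\Lambda/W$ have norm
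below a given bound.

Call $v$ \emph{reducible} if $[v]$ is a $C$-linear combination of elements $[v']$ with
$|v'|<|v|$. By induction on the norm, it suffices to show that all $v$ of large norm are
reducible. Suppose not. Then there are irreducible $v_n$ with $|v_n|\to\infty$ and
$v_n/|v_n|\to\eta$.

Define a linear form $\xi$ on $\Lambda_\BR$ by $\xi(u)=-\langle\eta,u\rangle$. It is nonzero
and vanishes on $W$. For fixed $u$ we have $|v_n+u|-|v_n|\to-\xi(u)$. Hence
\begin{equation}
\label{eq.shorter}
\xi(u)>0\quad\Longrightarrow\quad|v_n+u|<|v_n|\ \text{ for all large }n.
\end{equation}

\emph{Step 1: $\xi$ comes from a $\gamma$-solution.}
The exponents of the three terms of $L_a$ are $2a$, $-2a'$ and $0$. Suppose that $\xi$ attains
its minimum on this set at a single point $u_0$. Multiplying $L_a$ on the left by
$\qz^{v_n-u_0}$ expresses $[v_n]$ in terms of two elements $[v_n+u]$ with $\xi(u)>0$. This
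contradicts~\eqref{eq.shorter}. So the minimum is attained at least twice. Since
$\xi(\tau_j)=0$, the three possibilities are
\[
\xi(a)=0\ge\xi(a'),\qquad \xi(a')=0\ge\xi(a''),\qquad \xi(a'')=0\ge\xi(a).
\]
Thus each tetrahedron contains a type $a$ with $\xi(a)=0$ and $x_a:=-\xi(a')\ge0$. These
numbers form an admissible vector $x$ with $\xi=\omega(\cdot,x)$. Since $\xi$ is nonzero and
vanishes on $W$, the vector $x$ is a $\gamma$-solution.

\emph{Step 2: the relation of an extremal solution.}
Write $x$ as a positive combination of extremal solutions supported in $\supp x$. We have
$\omega(v_n,x)=\xi(v_n)\to-\infty$. After passing to a subsequence, one of these extremal
solutions $y$ satisfies $\omega(v_n,y)\to-\infty$.

The monomial $\qz^y$ is a product of commuting factors $\qz_a^2$ with $a\in\supp x$. By
telescoping, $\qz^y-1$ is a sum of terms $\qz^u(\qz_a^2-1)$, where $a\in\supp x$ and $u$ is
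supported in $\supp x$. In $\calM$ we may replace the last factor by $-\qz_{a'}^{-2}$. Now
$\xi(u)=0$ and $\xi(-2a')=2x_a>0$. So in $\calM$ we have
\[
\qz^y-1=\sum_uc_u\qz^u,
\]
a finite sum with $c_u\in R$ and $\xi(u)>0$. Multiply this on the left by $\qz^{v_n}$, and
move $\qz^y\in A$ to the left. We obtain
\[
\big(q^{\omega(v_n,y)}\qz^y-1\big)[v_n]\in\sum_uC\,[v_n+u].
\]
For large $n$ the coefficient on the left is a unit. By~\eqref{eq.shorter}, $v_n$ is then
reducible, a contradiction.
\end{proof}

\begin{corollary}
\label{cor.local}
For every prime ideal $\mathfrak p$ of $A_K$, the localization $(\calM_K)_{\mathfrak p}$ is
finitely generated over $(A_K)_{\mathfrak p}$.
\end{corollary}

\begin{proof}
For $n\ne n'$, the difference of $1-q^{-n}\qz^y$ and $1-q^{-n'}\qz^y$ is a unit of $A_K$. So
$\mathfrak p$ contains $1-q^{-n}\qz^y$ for at most one $n$, and Lemma~\ref{lem.reduce}
applies.
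\end{proof}

\subsection{Degenerate modules}

Let $y$ be an extremal solution. Define $\calM^y$ in the same way as $\calM$, but with the
relation of each degenerate tetrahedron replaced by $\qz_a^2-1$, where $a\in\supp y$. Put
$\calM^0=\calM$. At $q^{1/2}=1$, the module $\calM^y$ specializes to $\BC[V_y]$.

\begin{lemma}
\label{lem.flat}
Let $y$ be extremal or zero.
\begin{enumerate}
\item[(a)] $\calM^y$ is torsion-free over $R$.
\item[(b)] $\calM_K$ contains $d$ elements that are linearly independent over $A_K$.
\item[(c)] If $y$ is extremal and $I\subset A_K$ is the annihilator of $1\in\calM^y_K$, then
$\dim A_K/I\ge N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $\calM^y$ is a tensor product over $R$ of modules $\qtorus_j/\qtorus_j\ell_j$,
where $\qtorus_j$ is the quantum torus of one tetrahedron and $\ell_j$ is its relation. Let
$p\in R$ be prime. Then $\qtorus_j/p\qtorus_j$ is a domain in which $\ell_j\neq0$. So
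$pg=g'\ell_j$ forces $g'\in p\qtorus_j$, and then $g\in\qtorus_j\ell_j$. Thus each factor is
torsion-free. Since $R$ is a principal ideal domain, each factor is flat, and so is their
tensor product.

(b) Lift to $\calM$ a set of $d$ elements of $\BC[V]$ that are linearly independent over
$\BC[Y]$. Suppose that the lifts satisfy a nontrivial relation over $A_K$. By (a), we can
scale it to a relation in $\calM$ whose coefficients lie in $A$ and are not all divisible by
$q^{1/2}-1$. Setting $q^{1/2}=1$ gives a contradiction.

(c) By Lemma~\ref{lem.dominant}, there are $w_1,\dots,w_{N-1}\in W$ such that no nonzero
polynomial in the $z^{w_i}$ vanishes on $V_y$. By the scaling argument of (b), no nonzero
polynomial over $K$ in the $\qz^{w_i}$ annihilates $1\in\calM^y_K$. So the $\qz^{w_i}$ are
algebraically independent in $A_K/I$.
\end{proof}

\subsection{The rank}

\begin{proof}[Proof of Theorem~\ref{thm.rank}]
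Let $\mathfrak p$ be the kernel of $\epsilon:A_K\to B_K$. Its residue field is $\Frac B$. By
Lemma~\ref{lem.edge},
\[
\qglue(\triang)\otimes_B\Frac B=(\calM_K)_{\mathfrak p}/\mathfrak p(\calM_K)_{\mathfrak p}.
\]
By Corollary~\ref{cor.local}, this space has some finite dimension $r$. By Nakayama's lemma,
$(\calM_K)_{\mathfrak p}$ is generated by $r$ elements over the domain $(A_K)_{\mathfrak p}$.
Lemma~\ref{lem.flat}(b) gives $r\ge d$, and Lemma~\ref{lem.dominant} gives $d\ge1$.
\end{proof}

\begin{remark}
The class of $1$ can vanish although the module does not. Suppose that an edge has valence
one, so that its equation is $\qz=-q^2$. In $\calM$ we have $1=(1-q^4\qz^{-2})(\qz'')^{-2}$.
Hence $1=0$ in $\qglue(\triang)$, and the specialization at $q^{1/2}=1$ is zero. Nevertheless
$\qglue(\triang)_K\neq0$.
\end{remark}

\section{Detecting normal surfaces}
\label{sec.detect}

\subsection{The quotient attached to a spun-normal surface}

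\begin{proposition}
\label{prop.detect}
Let $y$ be an extremal solution that is not closed. Then $\qglue(\triang)_K$ has a nonzero
quotient $B_K$-module in which $\qz^v$ vanishes whenever $\omega(v,y)>0$.
\end{proposition}

\begin{proof}
Grade $\qtorus$ by $\deg\qz^v=\omega(v,y)$. The relations of $\calM^y$ are homogeneous of
degree $0$, so
\[
\calN=\calM^y_K=\bigoplus_{n\in\BZ}\calN_n
\]
is a graded module. The ring $A_K$ has degree $0$, so it preserves each $\calN_n$. Let
$\widehat\calN$ be the $\qtorus_K$-module of formal sums $\sum_{n\ge n_0}g_n$ with
$g_n\in\calN_n$.

\emph{Step 1: a surjection $\calM_K\to\calN_0$.}
For $a\in\supp y$, the monomial $\qz_{a'}^{-2}$ has degree $2y_a>0$. So the product of quantum
dilogarithms
\[
\psi=\prod_{a\in\supp y}\Big(\sum_{n\ge0}c_n\qz_{a'}^{-2n}\Big)\cdot1,\qquad
c_n=\prod_{r=1}^n\frac1{1-q^{-4r}},
\]
is an element of $\widehat\calN$. It equals $1$ plus terms of positive degree.

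Let $a\in\supp y$. We have $\qz_a^2\qz_{a'}^{-2n}=q^{-4n}\qz_{a'}^{-2n}\qz_a^2$, and
$\qz_a^2\cdot1=1$ in $\calN$. Together with $(q^{-4n}-1)c_n+c_{n-1}=0$, this gives
$L_a\psi=0$. The operator $L_a$ of a non-degenerate tetrahedron commutes with the series and
annihilates $1$, so it also annihilates $\psi$.

Thus $1\mapsto\psi$ defines a map of $\qtorus_K$-modules $\calM_K\to\widehat\calN$. Taking the
component of degree $0$ gives an $A_K$-linear map
\[
\pi:\calM_K\longrightarrow\calN_0 .
\]
It sends $\qz^v$ to $0$ if $\omega(v,y)>0$, and to $\qz^v\cdot1$ if $\omega(v,y)=0$. In
particular, $\pi$ is surjective. By Corollary~\ref{cor.local}, the localization of $\calN_0$
at any prime of $A_K$ is finitely generated.

\emph{Step 2: the support of $\calN_0$ meets the edge equations.}
Let $I\subset A_K$ be the annihilator of $1\in\calN_0$. It contains $\qz^y-1$, and
$\dim A_K/I\ge N-1$ by Lemma~\ref{lem.flat}(c). Hence $I$ lies in a height one prime
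$\mathfrak p$ that contains $\qz^y-1$.

Let $w$ generate $W\cap\BQ y$, and put $X=\qz^w$. Then $X$ is one of a set of Laurent
coordinates of $A_K$, and $\qz^y$ is a scalar times a nonzero power of $X$. So $\mathfrak p$
is generated by $P(X)$, for an irreducible polynomial $P$ over $K$ with $P(0)\ne0$.

Since $y$ is not closed, $w\notin\calE$. So $\epsilon(X)$ is a non-constant monomial, and
$P(\epsilon(X))$ is not a unit of $B_K$. Choose a maximal ideal of $B_K$ that contains it, and
let $\mathfrak m\subset A_K$ be its preimage. Then
\[
\mathfrak m\supset\ker\epsilon\qquad\text{and}\qquad\mathfrak m\supset\mathfrak p\supset I .
\]

\emph{Step 3: conclusion.}
The module $(\calN_0)_{\mathfrak m}$ is nonzero because $\mathfrak m\supset I$, and it is
finitely generated by Step~1. By Nakayama's lemma, $\calN_0/\mathfrak m\calN_0\ne0$. Since
$\mathfrak m\supset\ker\epsilon$, the map $\pi$ induces a surjection
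\[
\qglue(\triang)_K=B_K\otimes_{A_K}\calM_K\longrightarrow\calN_0/\mathfrak m\calN_0 .
\]
This is the required quotient.
\end{proof}

\subsection{Boundary slopes}

\begin{proof}[Proof of Theorem~\ref{thm.slopes}]
Suppose that $\gamma$ is not normal. Then every extremal solution $y$ is closed, so
$y\in W\cap\calE_\BQ=\calE$ and $\epsilon(\qz^y)\in K$. The scalar $1-q^{-n}\epsilon(\qz^y)$
vanishes for at most one $n$. Lemma~\ref{lem.reduce} with $C=B_K$ shows that
$\qglue(\triang)_K$ is finitely generated.

Suppose that $\gamma$ is normal, and choose a non-closed extremal solution $y$. Since
$y\notin\calE_\BQ=(\calE_\BQ^\perp)^\perp$, there is a peripheral curve $\delta$ with
$\omega(\vm_\delta,y)>0$.

Assume that $\qglue(\triang)_K$ is finitely generated over $B_K$. Then it is generated by
finitely many monomials. Since $\omega(W,y)=0$, there is a constant $c$ such that
$\qglue(\triang)_K$ is spanned over $K$ by the $\qz^v$ with $\omega(v,y)\ge-c$. The operator
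$\qm_\delta$ is invertible on $\qglue(\triang)_K$. Applying a high power of it shows that
$\qglue(\triang)_K$ is spanned by the $\qz^v$ with $\omega(v,y)>0$. This contradicts
Proposition~\ref{prop.detect}.
\end{proof}

Corollary~\ref{cor.boundary} follows from this and from Walsh's theorem.

\subsection{Closed surfaces}

\begin{proof}[Proof of Theorem~\ref{thm.integral}]
A point $p\in Y_0$ defines a maximal ideal of $B$ that contains $q^{1/2}-1$. The fiber of
$\qglue(\triang)=B\otimes_A\calM$ at this ideal is the coordinate ring of the fiber of
$f:V\to Y$ over $p$.

Suppose that $\triang$ has no closed normal surface and that $\gamma$ is not normal. Then
there are no extremal solutions. Lemma~\ref{lem.reduce} with $C=A$ shows that $\calM$ is
finitely generated over $A$. Hence $\qglue(\triang)$ is finitely generated over $B$. It also
follows that $f:V\to Y$ is finite. It is then flat of degree $d$, because $V$ and $Y$ are
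smooth. So the fiber of $\qglue(\triang)$ at $p$ has dimension $d$, and the rank of
$\qglue(\triang)$ is at most $d$. Equality holds by Theorem~\ref{thm.rank}.

Conversely, suppose that $\qglue(\triang)$ is finitely generated over $B$. By
Theorem~\ref{thm.slopes}, $\gamma$ is not normal. By Theorem~\ref{thm.rank} and Nakayama's
lemma, the fiber of $\qglue(\triang)$ at any $p\in Y_0$ has finite dimension at least $d$.
Lemma~\ref{lem.proper} gives $p\notin Y_\infty$. By Lemma~\ref{lem.escape}, there is no closed
extremal solution, and hence no closed normal surface.
\end{proof}

\begin{remark}
\label{rem.univ}
The proofs of Lemmas~\ref{lem.edge} and~\ref{lem.reduce} work over
$\BZ[\iunit][q^{\pm1/2}]$. Finite generation over that ring implies finite generation after
extending scalars to $R$. So the criterion of Theorem~\ref{thm.integral} holds over the
universal ring too. The homological assumption is used only to ensure that closed surfaces in
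$M$ have even Euler characteristic.
\end{remark}

\section{Examples and Pachner moves}
\label{sec.examples}

\subsection{Example: the $4_1$ knot}

Let $a$ and $b$ be quadrilateral types in the two tetrahedra of the standard triangulation
$\triang$ of the $4_1$ knot complement. For a suitable choice of $a$ and $b$, the usual gluing
equations give, in $\Lambda$,
\[
\ve=\pm(a-a''+b-b''),\qquad \vm_\mu=a-b'',\qquad \vm_\lambda=2(b-b'').
\]
There is a single $Q$-matching equation,
\[
x_a-2x_{a'}+x_{a''}+x_b-2x_{b'}+x_{b''}=0 .
\]
Its admissible solutions form four rays, with the following generators and boundary classes.
\[
\begin{array}{c|cccc}
x&a'+2b&a'+2b''&2a+b'&2a''+b'\\ \hline
\partial x&-4\mu+\lambda&-4\mu-\lambda&4\mu-\lambda&4\mu+\lambda
\end{array}
\]
Hence there is no closed normal surface, and the normal slopes are $\pm4$. So
$\qglue(\triang)$ is finitely generated over $R[\qm_\gamma^{\pm1}]$ for every
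$\gamma\ne\pm4$, while for $\gamma=\pm4$ it is not finitely generated even over
$K[\qm_\gamma^{\pm1}]$. The slope $0$ of the fiber is not detected. This shows that fibers
must be excluded in Corollary~\ref{cor.boundary}.

\begin{proof}[Proof of Theorem~\ref{thm.pachner}(a)]
A 2--3 move creates an edge $e$ with $\ve=a_1+a_2+a_3$, where the $a_i$ lie in three distinct
tetrahedra. This vector is admissible and lies in $\calE$, so the new triangulation contains a
closed normal surface. By Theorem~\ref{thm.integral}, its module is not finitely generated
over $R[\qm_\mu^{\pm1}]$, unlike the module of the standard triangulation. The new
triangulation is geometric, because two regular ideal tetrahedra glued along a face form a
strictly convex bipyramid; see also~\cite{DD}.
\end{proof}

\subsection{Infinitely many geometric triangulations}

Let $D(\triang)$ be the set of slopes $s$ on the first boundary torus such that
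$(s,\gamma_2,\dots,\gamma_k)$ is normal for \emph{every} choice of $\gamma_2,\dots,\gamma_k$.
By Theorem~\ref{thm.slopes}, $D(\triang)$ depends only on the isomorphism class of
$\qglue(\triang)_K$.

\begin{lemma}
\label{lem.finite}
$D(\triang)$ is finite.
\end{lemma}

\begin{proof}
Choose one quadrilateral type in each tetrahedron. The form $\omega$ vanishes on the span of
the chosen types. So the boundary classes of the solutions supported on them span an isotropic
subspace $J\subset H_1(\partial M;\BR)$. If $\gamma$ is normal, then
\begin{equation}
\label{eq.meet}
J\cap(\BR\gamma_1\oplus\dots\oplus\BR\gamma_k)\ne0
\end{equation}
for one of these finitely many subspaces $J$.

For each $J$, condition~\eqref{eq.meet} is Zariski closed in $\gamma\in(\mathbb{P}^1)^k$. We
show by induction on $k$ that it fails for some $\gamma$, the case $k=0$ being trivial. Since
$J$ is isotropic, we can choose $\gamma_k\notin J$. The projection of $J\cap\gamma_k^\perp$ to
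the homology of the first $k-1$ tori is isotropic. By induction, we can choose
$\gamma_1,\dots,\gamma_{k-1}$ so that their span meets this projection trivially.
Then~\eqref{eq.meet} fails.

So the normal systems lie in a proper Zariski closed subset of $(\mathbb{P}^1)^k$. Such a
subset contains $\{s\}\times\mathbb{P}^1(\BQ)^{k-1}$ for only finitely many $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pachner}(b)]
We use the construction of Futer--Hamilton--Hoffman~\cite{FHH}; the local model is described
in Section~3 of that paper. Every orientable cusped hyperbolic 3-manifold has a finite cover
with geometric triangulations $\triang_0,\triang_1,\dots$ that have the following properties.
\begin{itemize}
\item The first cusp is triangulated by two triangles, which lie in two distinct tetrahedra.
\item $\triang_n$ is obtained from $\triang_{n-1}$ by a 2--3 move on these two tetrahedra. The
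move flips one edge of the cusp triangulation.
\item The slopes $s_n$ of the new cusp edges are pairwise distinct.
\end{itemize}

Let $e$ be the edge of $\triang_n$ created by the last move. Write $\ve=a_1+a_2+a_3$, where
$a_1$ and $a_2$ lie in the two tetrahedra at the first cusp. The edge $e$ and the cusp edge of
slope $s_n$ lie in a common face, in which $e$ is opposite to the cusp. So in the $i$-th cusp
triangle, the corner opposite to the side of slope $s_n$ has label $a_i$.

A normal curve parallel to this side cuts off exactly these two corners, one to its left and
one to its right. Hence $\vm_{s_n}=\pm(a_1-a_2)$, and
\[
2a_1+a_3=\ve\pm\vm_{s_n}.
\]
The left side is admissible. It is therefore a non-closed $\gamma$-solution for every $\gamma$
with $\gamma_1=s_n$, and so $s_n\in D(\triang_n)$.

The $s_n$ are distinct, and each $D(\triang_n)$ is finite by Lemma~\ref{lem.finite}. Hence
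infinitely many different sets $D(\triang_n)$ occur, and so do infinitely many isomorphism
classes of modules $\qglue(\triang_n)_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} G.~Belletti, \emph{Dimension bounds on skein modules}, arXiv:2611.40393.

\bibitem{BD} G.~Belletti and R.~Detcherry, \emph{An effective proof of finiteness for Kauffman
bracket skein modules}, preprint, 2025.

\bibitem{BG} R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced
by valuations}, J. Reine Angew. Math. \textbf{347} (1984).

\bibitem{BrG} C.~J.~B.~Brookes and J.~R.~J.~Groves, \emph{Modules over crossed products of a
division ring by a free abelian group I}, J. Algebra \textbf{229} (2000).

\bibitem{BJ} J.~Brown and D.~Jordan, \emph{Parabolic skein modules}, arXiv:2505.14836.

\bibitem{CK} Q.~Chen and A.~Kricker, \emph{On 3d quantum trace maps}, arXiv:2606.13268.

\bibitem{CT} E.~Chesebro and S.~Tillmann, \emph{Not all boundary slopes are strongly detected
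by the character variety}, Comm. Anal. Geom. \textbf{15} (2007); arXiv:math/0510418.

\bibitem{Choi} Y.-E.~Choi, \emph{Positively oriented ideal triangulations on hyperbolic
three-manifolds}, Topology \textbf{43} (2004).

\bibitem{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~Long and P.~Shalen, \emph{Plane curves
associated to character varieties of 3-manifolds}, Invent. Math. \textbf{118} (1994).

\bibitem{CS} M.~Culler and P.~Shalen, \emph{Varieties of group representations and splittings
of 3-manifolds}, Ann. of Math. \textbf{117} (1983).

\bibitem{DD} B.~Dadd and A.~Duan, \emph{Constructing infinitely many geometric triangulations
of the figure eight knot complement}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{Det} R.~Detcherry, \emph{Infinite families of hyperbolic 3-manifolds with
finite-dimensional skein modules}, J. Lond. Math. Soc. \textbf{103} (2021).

\bibitem{DKS} R.~Detcherry, E.~Kalfagianni and A.~Sikora, \emph{Kauffman bracket skein modules
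of small 3-manifolds}, Adv. Math. \textbf{467} (2025).

\bibitem{Dim} T.~Dimofte, \emph{Quantum Riemann surfaces in Chern--Simons theory},
arXiv:1102.4847.

\bibitem{DGG} T.~Dimofte, D.~Gaiotto and S.~Gukov, \emph{3-manifolds and 3d indices},
arXiv:1112.5179.

\bibitem{DG} N.~Dunfield and S.~Garoufalidis, \emph{Incompressibility criteria for spun-normal
surfaces}, Trans. Amer. Math. Soc. \textbf{364} (2012); arXiv:1102.4588.

\bibitem{FHH} D.~Futer, E.~Hamilton and N.~Hoffman, \emph{Infinitely many virtual geometric
triangulations}, J. Topol. \textbf{15} (2022); arXiv:2102.12524.

\bibitem{GY} S.~Garoufalidis and T.~Yu, \emph{A quantum trace map for 3-manifolds},
arXiv:2403.12424.

\bibitem{GY2} S.~Garoufalidis and T.~Yu, \emph{The 3d-index of the 3d-skein module via the
quantum trace map}, arXiv:2406.04918.

\bibitem{Kab} Y.~Kabaya, \emph{A method to find ideal points from ideal triangulations},
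J. Knot Theory Ramifications \textbf{19} (2010).

\bibitem{Neu} W.~Neumann, \emph{Combinatorics of triangulations and the Chern--Simons
invariant for hyperbolic 3-manifolds}, in: Topology '90, de Gruyter, 1992.

\bibitem{NZ} W.~Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology
\textbf{24} (1985).

\bibitem{PP} S.~Panitch and S.~Park, \emph{3d quantum trace map}, arXiv:2403.12850.

\bibitem{Sab} C.~Sabbah, \emph{Syst\`emes holonomes d'\'equations aux $q$-diff\'erences}, in:
$D$-modules and microlocal geometry (Lisbon, 1990), de Gruyter, 1993.

\bibitem{Til1} S.~Tillmann, \emph{Normal surfaces in topologically finite 3-manifolds},
Enseign. Math. \textbf{54} (2008); arXiv:math/0406271.

\bibitem{Til2} S.~Tillmann, \emph{Degenerations of ideal hyperbolic triangulations}, Math. Z.
\textbf{272} (2012); arXiv:math/0508295.

\bibitem{Wal} G.~Walsh, \emph{Incompressible surfaces and spunnormal form}, Geom. Dedicata
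\textbf{151} (2011); arXiv:math/0503027.

\bibitem{padic} \emph{$p$-adic pentagon identity and state integrals on ideal triangulations},
arXiv:2612.16867.

\end{thebibliography}

\end{document}
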